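\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\hphi}{\widehat{\varphi}}

\title[Heat kernels of Markov chains killed by potentials]{A short proof of the heat kernel estimates\\ for Markov chains killed by confining potentials}
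\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cygan, Kaleta, Schilling and \'Sliwi\'nski proved two-sided heat kernel estimates for uniformly lazy Markov chains which have the direct step property and are killed by a confining potential. We give a short proof of their theorem which needs no estimates of the ground states. After the ground state transformation, the direct step property shows that the potential has bounded mean after one step, and this yields Doeblin's condition. The rest follows from a first entrance decomposition and the inequality of arithmetic and geometric means. The same approach proves their theorem on progressive (quasi-)ergodicity in a few lines, and it improves the rate of convergence to a geometric one.
\end{abstract}

\maketitle

\section{Introduction}

When a Markov process is killed by a growing potential, one expects its heat kernel to look like a product of ground states for large times. Intrinsic ultracontractivity, due to Davies \& Simon \cite{DS}, is the case where this happens uniformly in space. For slowly growing potentials a correction term appears. It was identified for non-local Schr\"odinger operators by Kaleta \& Schilling \cite{KS}, see \cite{KS-erg,BK} for applications, and for discrete-time chains by Cygan, Kaleta, Schilling \& \'Sliwi\'nski \cite{CKSS}. The purpose of this note is to give a simpler proof of the discrete-time result.

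The setting is a chain on a countable set whose transition kernel has the \emph{direct step property} (DSP), $P_2\leq C_*P$, together with a potential $V$ that tends to infinity. Write $u_n$ for the heat kernel of the Feynman--Kac semigroup, $\lambda_0$ for the principal eigenvalue and $\phi_0,\hphi_0$ for the ground states. For a uniformly lazy chain, \cite[Theorem 3.4]{CKSS} bounds $u_n(x,y)$ from above and below by multiples of
\[
	\lambda_0^n\phi_0(x)\hphi_0(y)+C^nF_n(x,y).
\]
Here $F_n$ is an explicit weighted two-step kernel, $C$ differs in the two bounds, and the second term is absent if $x$ or $y$ lies in a given finite set $B$.

The proof in \cite{CKSS}, which is the only one we know of, has two stages. It first imports pointwise bounds for $\phi_0$ and $\hphi_0$ from Cygan, Kaleta \& \'Sliwi\'nski \cite{CKS}, where the upper bound is obtained by iterating a self-improving estimate. It then runs three inductions on $n$. In the one for the upper bound, each step splits the kernel into four sums in order to reproduce the form of $F_n$.

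\subsection*{Heat kernel estimates}
Our proof (Theorem \ref{thm:HK}) needs neither stage. Let $Q$ be the transition matrix of the ground-state transformed chain and let $W$ be multiplication by $\lambda_0V/C_*$. The main observation is that the DSP is the matrix inequality
\[
	QWQ\leq Q,
\]
in which the ground states no longer appear. Taking row sums, we see that $W$ has mean at most $1$ after one step from any state. So the chain jumps into the finite set $\{W<2\}$ with probability at least $1/2$, and the same holds for its time reversal. This gives the lower bound by $\lambda_0^n\phi_0(x)\hphi_0(y)$. For the upper bound we split the paths into those that visit $B$ and those that do not. The former contribute at most a multiple of $\lambda_0^n\phi_0(x)\hphi_0(y)$ by stationarity. The latter give $F_n$ by the inequality of arithmetic and geometric means. The ground state bounds become a corollary, the hypothesis (A3) of \cite{CKSS} is not needed, and $C$ improves in the upper bound from $\max\{3C_*,C_-^{-1}\}$ to $C_*$, where $C_-$ is the laziness constant.

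\subsection*{Applications to (quasi-)ergodicity}
The other principal result of \cite{CKSS}, Theorem 6.5, relates progressive intrinsic ultracontractivity to uniform (quasi-)ergodicity on $\ell^1$. Its proof uses the ground state bounds, a weighted spectral gap estimate and a separate transfer result \cite[Lemma 6.4, Proposition 6.2]{CKSS}. We deduce it from our lower bound alone (Theorem \ref{thm:erg}). It turns out that the term $\sup_{A_j^c}1/V$ in the rate of \cite{CKSS}, which may decay very slowly, can be omitted.

\subsection*{Sources of the method}
The ground state transformation is a standard tool for killed chains, see e.g.\ Diaconis, Houston-Edwards \& Saloff-Coste \cite{DHS}. Averaging the potential along a path is the discrete form of Symanzik's use of Jensen's inequality \cite{Sym}; see Lieb \& Seiringer \cite[Appendix]{LS} for its application to heat kernels. The lower bound by paths that rest at one point is taken from \cite[Proposition 3.1]{CKSS}, and a sublevel set of $V$ determined by $C_*$ is already used in \cite[Theorem 2.2]{CKS}. Doeblin's condition for $Q$ appears in \cite[Theorem 6.1]{CKSS}, as a consequence of the ground state bounds. What we add is its direct proof, which allows us to reverse the order of the argument. In Section \ref{sec:erg} we apply Doeblin's classical contraction \cite[Chapter 16]{MT} to the reversed chain. Time reversal was used by Tough \cite{Tough} to obtain $L^\infty$-convergence to quasi-stationary distributions.

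\subsection*{Overview}
Section \ref{sec:prel} fixes the setting, Section \ref{sec:HK} proves the heat kernel estimates, and Section \ref{sec:erg} treats ergodicity. The only result we quote is Jentzsch's theorem, which is needed to define $\lambda_0$, $\phi_0$ and $\hphi_0$.

\section{Preliminaries}\label{sec:prel}

\subsection*{Markov chains and duality}
Let $P$ and $\widehat P$ be sub-probability kernels on a countably infinite set $X$ such that $\mu(x)P(x,y)=\mu(y)\widehat P(y,x)$ for some $\mu:X\to(0,\infty)$. The density $p(x,y)=P(x,y)/\mu(y)$ then satisfies
\begin{equation}\label{eq:sub}
	\sum_{y}p(x,y)\mu(y)\leq1,\qquad \sum_{x}p(x,y)\mu(x)\leq1.
\end{equation}
Let $P_n$ be the $n$th power of $P$, and let $V:X\to(0,\infty)$. We keep the labels of \cite{CKSS} for the hypotheses.
\begin{itemize}[leftmargin=3.5em,itemsep=3pt]
\item[\textbf{(A1)}] $0<P(x,y)$ and $P_2(x,y)\leq C_*P(x,y)$ for all $x,y\in X$, with a constant $C_*\geq1$.
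\item[\textbf{(A2)}] $C_-:=\inf_xP(x,x)>0$.
\item[\textbf{(B)}] $V$ is \emph{confining}: the set $\{V<r\}$ is finite for every $r>0$.
\end{itemize}
The further hypothesis (A3) of \cite{CKSS}, boundedness of $p$, will not be used. Note that (A1) gives $P_n\leq C_*^{n-1}P$ for $n\geq 1$, and (B) gives $\inf V>0$.

\subsection*{Feynman--Kac semigroups}
The heat kernel is defined by $u_1(x,y)=u(x,y)=p(x,y)/V(x)$ and
\begin{equation}\label{eq:paths}
	u_n(x,y)=\frac1{V(x)\mu(y)}\sum_{z_1,\dots,z_{n-1}\in X}
	\frac{P(x,z_1)P(z_1,z_2)\cdots P(z_{n-1},y)}{V(z_1)\cdots V(z_{n-1})},\qquad n\geq2.
\end{equation}
The Feynman--Kac semigroup and its dual act by
\[
	\calU_nf(x)=\sum_yu_n(x,y)f(y)\mu(y),\qquad \hU_nf(x)=\sum_yu_n(y,x)f(y)\mu(y).
\]
Assume (A1) and (B). On $\ell^2(\mu)$, the operator $P$ is a contraction by \eqref{eq:sub} and multiplication by $1/V$ is compact. Hence $\calU_1$ and its adjoint $\hU_1$ are compact. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, the spectral radius of a compact operator on $\ell^2(\mu)$ with a strictly positive kernel is a positive simple eigenvalue with a strictly positive eigenfunction. This defines $\lambda_0>0$ and the \emph{ground states} $\phi_0,\hphi_0\in\ell^2(\mu)$:
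\[
	\calU_n\phi_0=\lambda_0^n\phi_0,\qquad \hU_n\hphi_0=\lambda_0^n\hphi_0.
\]
We scale them so that $\nu:=\phi_0\hphi_0\mu$ is a probability measure. The $\ell^2$-normalization of \cite{CKSS} changes $\phi_0(x)\hphi_0(y)$ and $\nu$ only by a constant factor.

\subsection*{Intrinsic semigroups}
For $n\geq1$ put
\[
	q_n(x,y)=\frac{u_n(x,y)}{\lambda_0^n\phi_0(x)\hphi_0(y)},\qquad q=q_1.
\]
The eigenvalue equations and the semigroup property become
\begin{gather}
	\sum_yq_n(x,y)\nu(y)=1,\qquad \sum_xq_n(x,y)\nu(x)=1,\label{eq:stoch}\\
	q_{n+1}(x,y)=\sum_zq_n(x,z)q(z,y)\nu(z)=\sum_zq(x,z)q_n(z,y)\nu(z).\label{eq:CK}
\end{gather}
Thus $q_n(x,y)\nu(y)=\Pp^x(Z_n=y)$ for the conservative Markov chain $(Z_n)$ with transition matrix
\begin{equation}\label{eq:Q}
	Q(x,y)=q(x,y)\nu(y)=\frac{P(x,y)}{\lambda_0V(x)}\,\frac{\phi_0(y)}{\phi_0(x)}.
\end{equation}
The \emph{intrinsic semigroups} $\calQ_n$ and $\hQ_n$ have the kernels $q_n(x,y)$ and $q_n(y,x)$ with respect to $\nu$.

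\section{Heat kernel estimates}\label{sec:HK}

\subsection*{Estimates for general potentials}
For $B\subset X$ and $n\geq2$, let $u_n^B(x,y)$ be the part of \eqref{eq:paths} in which $z_1,\dots,z_{n-1}\in B^c$. For $n\geq1$ put
\begin{equation}\label{eq:G}
	G_n(x,y)=\frac1{V(x)\mu(y)}\sum_{z\in B^c}\frac{P(x,z)P(z,y)}{V(z)^{n-1}}.
\end{equation}

\begin{proposition}\label{prop:avoid}
Assume \textup{(A1)} and \textup{(A2)}. Then $C_-^{n-2}G_n\leq u_n^B\leq C_*^{n-2}G_n$ for all $n\geq2$.
\end{proposition}

\begin{proof}
The paths with $z_1=\dots=z_{n-1}$ give the lower bound. For the upper bound we use the inequality of arithmetic and geometric means,
\[
	\frac1{V(z_1)\cdots V(z_{n-1})}\leq\frac1{n-1}\sum_{i=1}^{n-1}\frac1{V(z_i)^{n-1}}.
\]
In the $i$th term we let all variables other than $z_i$ run through $X$ and obtain
\[
	u_n^B(x,y)\leq\frac1{V(x)\mu(y)}\cdot\frac1{n-1}\sum_{i=1}^{n-1}\sum_{z\in B^c}\frac{P_i(x,z)P_{n-i}(z,y)}{V(z)^{n-1}}.
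\]
By (A1), each numerator is at most $C_*^{n-2}P(x,z)P(z,y)$.
\end{proof}

\subsection*{Estimates for confining potentials}
The next lemma replaces the ground state estimates.

\begin{lemma}\label{lem:doeblin}
Assume \textup{(A1)} and \textup{(B)}. There is $\delta\in(0,1)$ such that $q_n(x,y)\geq\delta$ for all $x,y\in X$ and $n\geq1$.
\end{lemma}

\begin{proof}
Let $W=\lambda_0V/C_*$. By the definitions of $q$ and $\nu$, and by (A1),
\begin{equation}\label{eq:key}
	\sum_zq(x,z)W(z)q(z,y)\nu(z)=\frac{P_2(x,y)}{C_*P(x,y)}\,q(x,y)\leq q(x,y).
\end{equation}
Integrate \eqref{eq:key} with respect to $\nu$, once in $y$ and once in $x$. In view of \eqref{eq:stoch} we get
\[
	\sum_zq(x,z)W(z)\nu(z)\leq1,\qquad \sum_zW(z)q(z,y)\nu(z)\leq1.
\]
The set $K=\{W<2\}$ is finite by (B). Markov's inequality and \eqref{eq:stoch} give
\[
	\sum_{a\in K}q(x,a)\nu(a)\geq\frac12,\qquad \sum_{b\in K}q(b,y)\nu(b)\geq\frac12.
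\]
Using \eqref{eq:key} twice, we conclude that
\[
	q(x,y)\geq\sum_{a,b\in K}q(x,a)\nu(a)\cdot W(a)q(a,b)W(b)\cdot q(b,y)\nu(b)
	\geq\frac14\min_{a,b\in K}W(a)q(a,b)W(b)>0.
\]
So $q\geq\delta$ for some $\delta\in(0,1)$. By \eqref{eq:stoch} and \eqref{eq:CK}, every value of $q_n$ is an average of values of $q$.
\end{proof}

We recall the terminology of \cite{CKSS}. A sequence $A_1\subseteq A_2\subseteq\cdots$ with union $X$ is \emph{exhausting}. Given such a sequence, put $\alpha(x)=\min\{k:x\in A_k\}$, and call $V$ \emph{increasing} with respect to $(A_k)$ if $\alpha(x)<\alpha(y)$ implies $V(x)\leq V(y)$.

\begin{theorem}\label{thm:HK}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(B)}. Let $V$ be increasing with respect to an exhausting sequence $(A_k)$, and let $B\subset X$ be finite. Take $\delta$ from Lemma \ref{lem:doeblin} and put $M=\max_{b\in B}1/\nu(b)$, with $M=0$ if $B=\emptyset$. For every $n\geq1$,
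\begin{equation}\label{eq:lower}
	u_n(x,y)\geq\delta\lambda_0^n\phi_0(x)\hphi_0(y),\qquad x,y\in X,
\end{equation}
and the following estimates hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\in B$ or $y\in B$, then $u_n(x,y)\leq M\lambda_0^n\phi_0(x)\hphi_0(y)$.
\item If $x,y\in B^c$, then
\begin{align*}
	u_n(x,y)&\leq M\lambda_0^n\phi_0(x)\hphi_0(y)+\frac{2C_*^{n-1}}{C_-}F_n(x,y),\\
	u_n(x,y)&\geq\frac\delta2\lambda_0^n\phi_0(x)\hphi_0(y)+\frac{C_-^{n-1}}{2C_*}F_n(x,y),
\end{align*}
where
\[
	F_n(x,y)=\frac1{V(x)}\sum_{z\in B^c\cap A_{\alpha(x)}\cap A_{\alpha(y)}}\frac{p(x,z)p(z,y)}{V(z)^{n-1}}\,\mu(z).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The bound \eqref{eq:lower} is Lemma \ref{lem:doeblin}. Keeping a single term in the sums \eqref{eq:stoch} gives $q_n(x,y)\leq\min\{1/\nu(x),1/\nu(y)\}$, which proves (a). From now on let $x,y\in B^c$.

\smallskip\emph{Comparison of $F_n$ and $G_n$.}
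Choose $v\in\{x,y\}$ with the smaller value of $\alpha$. Then $F_n(x,y)$ is the part of the sum \eqref{eq:G} with $z\in A_{\alpha(v)}$. Since $P(x,v)P(v,y)=P(v,v)P(x,y)$, the term $z=v$ shows that
\[
	F_n(x,y)\geq C_-V(v)^{1-n}u(x,y).
\]
For $z\notin A_{\alpha(v)}$ we have $V(z)\geq V(v)$, so by (A1) these terms of \eqref{eq:G} add up to at most $C_*V(v)^{1-n}u(x,y)$. Therefore, at $(x,y)$,
\begin{equation}\label{eq:FG}
	F_n\leq G_n\leq\Big(1+\frac{C_*}{C_-}\Big)F_n\leq\frac{2C_*}{C_-}F_n.
\end{equation}
For $n=1$ we have $C_-u\leq F_1\leq G_1\leq C_*u$, which together with \eqref{eq:lower} proves (b). Let $n\geq2$.

\smallskip\emph{The lower bound in \textup{(b)}.}
By Proposition \ref{prop:avoid} and \eqref{eq:FG}, $u_n\geq u_n^B\geq C_-^{n-2}F_n\geq C_*^{-1}C_-^{n-1}F_n$. Take the average of this bound and \eqref{eq:lower}.

\smallskip\emph{The upper bound in \textup{(b)}.}
Let $\tau=\inf\{k\geq1:Z_k\in B\}$. By the Markov property and (a),
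\[
	\Pp^x(Z_n=y,\ \tau<n)=\sum_{k=1}^{n-1}\sum_{b\in B}\Pp^x(\tau=k,\ Z_k=b)\,q_{n-k}(b,y)\nu(y)\leq M\nu(y).
\]
The factors $\phi_0$ in \eqref{eq:Q} telescope along each path, so
\[
	\Pp^x(Z_n=y,\ \tau\geq n)=\frac{u_n^B(x,y)}{\lambda_0^n\phi_0(x)\hphi_0(y)}\,\nu(y).
\]
These two probabilities add up to $q_n(x,y)\nu(y)$. Hence $u_n(x,y)\leq M\lambda_0^n\phi_0(x)\hphi_0(y)+u_n^B(x,y)$, and it remains to apply Proposition \ref{prop:avoid} and \eqref{eq:FG}.
\end{proof}

\begin{remark}
Theorem \ref{thm:HK} contains \cite[Theorem 3.4]{CKSS}. There, $F_n$ carries the factor $C^n$, with $C=\max\{3C_*,C_-^{-1}\}$ in the upper bound and $C=\min\{C_*^{-1},C_-\}$ in the lower bound. In the first case $C_*^{n-1}\leq C^n$, and in the second $C_-^{n-1}\geq C^n$.

The ground state bounds from which \cite{CKSS} starts are the special case $n=1$, $B=\{x_0\}$ of \eqref{eq:lower} and (a): up to constants depending on $x_0$, $\phi_0(x)$ is comparable to $p(x,x_0)/V(x)$ and $\hphi_0(y)$ is comparable to $p(x_0,y)$.
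\end{remark}

\section{Ergodicity and quasi-ergodicity}\label{sec:erg}

In this section only (A1) and (B) are assumed. By Lemma \ref{lem:doeblin}, $\delta\lambda_0\phi_0(x)\hphi_0(y)\leq p(x,y)/\inf V$, so \eqref{eq:sub} shows that $\phi_0,\hphi_0\in\ell^1(\mu)$. Let $m$ and $\widehat m$ be the probability measures proportional to $\hphi_0\mu$ and $\phi_0\mu$. They are quasi-stationary for $(\calU_n)$ and $(\hU_n)$, respectively. We measure the distance from equilibrium by
\[
	e_n(x)=\sup_{\|f\|_{\ell^1(\nu)}\leq1}|\calQ_nf(x)-\nu(f)|,\qquad
	e_n^*(x)=\sup_{\|f\|_{\ell^1(m)}\leq1}\left|\frac{\calU_nf(x)}{\calU_n\one(x)}-m(f)\right|.
\]
Following \cite{KS,CKSS}, the semigroup $(\calU_n)$ is \emph{progressively intrinsically ultracontractive} (pIUC) with respect to an exhausting sequence $(A_n)$ if there are $c\geq1$ and $n_0\in\nat$ with
\begin{equation}\label{eq:pIUC}
	q_n(x,y)\leq c,\qquad n\geq n_0,\ x\in A_n,\ y\in X.
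\end{equation}
For $(\hU_n)$ one replaces $q_n(x,y)$ by $q_n(y,x)$.

\begin{theorem}\label{thm:erg}
Assume \textup{(A1)} and \textup{(B)}. Let $(A_n)$ be exhausting and put $\rho=1-\delta$, with $\delta$ from Lemma \ref{lem:doeblin}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{eq:pIUC} holds, then for all $n\geq l\geq n_0$,
\[
	\sup_{x\in A_l}e_n(x)\leq c\,\rho^{n-l},\qquad \sup_{x\in A_l}e_n^*(x)\leq\frac{2c}\delta\,\rho^{n-l}.
\]
\item If $\sup_{A_n}e_n\to0$ or $\sup_{A_n}e_n^*\to0$, then $(\calU_n)$ is pIUC with respect to $(A_n)$.
\end{enumerate}
Both statements also hold with $\hU_n,\hQ_n,\widehat m$ in place of $\calU_n,\calQ_n,m$.
\end{theorem}

\begin{proof}
Fix $x$ and put $g_n=q_n(x,\cdot)$. Then $\delta\leq g_n\leq1/\nu(x)$ and $\nu(g_n)=1$. From the definitions, $\calQ_nf(x)=\nu(g_nf)$ and $\calU_nf(x)/\calU_n\one(x)=m(g_nf)/m(g_n)$. By the duality of $\ell^1$ and $\ell^\infty$,
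\begin{equation}\label{eq:errors}
	e_n(x)=\|g_n-1\|_\infty,\qquad e_n^*(x)=\frac{\|g_n-m(g_n)\|_\infty}{m(g_n)}\leq\frac2\delta\,e_n(x).
\end{equation}

(a) By \eqref{eq:stoch} and \eqref{eq:CK},
\[
	g_{n+1}(y)-1=\sum_z\big(g_n(z)-1\big)\big(q(z,y)-\delta\big)\nu(z).
\]
The weights $(q(z,y)-\delta)\nu(z)$ are non-negative with sum $\rho$, so $e_{n+1}(x)\leq\rho\,e_n(x)$. For $x\in A_l$ we have $0\leq g_l\leq c$, hence $e_l(x)\leq c$ and $e_n(x)\leq c\rho^{n-l}$. The bound for $e_n^*$ follows from \eqref{eq:errors}.

(b) For all large $n$ and all $x\in A_n$ we have $e_n(x)\leq\frac12$ or $e_n^*(x)\leq\frac12$. In the first case $g_n\leq\frac32$. In the second case $\frac12m(g_n)\leq g_n\leq\frac32m(g_n)$, so $\sup g_n\leq3\inf g_n\leq3\nu(g_n)=3$. Thus \eqref{eq:pIUC} holds with $c=3$.

For the dual statements, transpose the kernels $q_n$. This preserves \eqref{eq:stoch}, \eqref{eq:CK} and the bound $q_n\geq\delta$.
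\end{proof}

\begin{remark}
Theorem \ref{thm:erg} contains \cite[Theorem 6.5]{CKSS}. The first part of that result assumes pIUC for both semigroups and bounds the two suprema in (a) by a multiple of $\sup_{A_j^c}(1/V)+\rho^k$, where $k+l+j=n-1$ and $l,j\geq n_0$. This follows from (a) because $n-l>k$. In particular, the choice $l=\lfloor n/2\rfloor$ gives a geometric rate for every confining potential. The second part asserts pIUC with respect to $(A_{n-1})$, which follows from (b) because $A_{n-1}\subseteq A_n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK}
M.~Baraniewicz and K.~Kaleta.
\newblock Smoothing on $L^1$ for ground state transformed semigroups in non-local settings, 2026.
\newblock Preprint: arXiv:2602.17178.

\bibitem{CKSS}
W.~Cygan, K.~Kaleta, R.~L. Schilling, and M.~\'Sliwi\'nski.
\newblock Heat kernels, intrinsic contractivity and ergodicity of discrete-time Markov chains killed by potentials, 2025.
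\newblock Preprint: arXiv:2504.17879.

\bibitem{CKS}
W.~Cygan, K.~Kaleta, and M.~\'Sliwi\'nski.
\newblock Decay of harmonic functions for discrete time Feynman--Kac operators with confining potentials.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 19(1):1071--1101, 2022.

\bibitem{DS}
E.~B. Davies and B.~Simon.
\newblock Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians.
\newblock {\em J. Funct. Anal.}, 59(2):335--395, 1984.

\bibitem{DHS}
P.~Diaconis, K.~Houston-Edwards, and L.~Saloff-Coste.
\newblock Analytic-geometric methods for finite Markov chains with applications to quasi-stationarity.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 17(2):901--991, 2020.

\bibitem{KS}
K.~Kaleta and R.~L. Schilling.
\newblock Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators.
\newblock {\em J. Funct. Anal.}, 279(6):108606, 2020.

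\bibitem{KS-erg}
K.~Kaleta and R.~L. Schilling.
\newblock Quasi-ergodicity of compact strong Feller semigroups on $L^2$.
\newblock {\em J. Inst. Math. Jussieu}, 24(2):541--584, 2025.

\bibitem{LS}
E.~H. Lieb and R.~Seiringer.
\newblock Derivation of the Gross--Pitaevskii equation for rotating Bose gases.
\newblock {\em Comm. Math. Phys.}, 264:505--537, 2006.

\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
\newblock {\em Markov chains and stochastic stability}.
\newblock Cambridge University Press, 2nd edition, 2009.

\bibitem{Sch}
H.~H. Schaefer.
\newblock {\em Banach lattices and positive operators}.
\newblock Springer, New York--Heidelberg, 1974.

\bibitem{Sym}
K.~Symanzik.
\newblock Proof and refinements of an inequality of Feynman.
\newblock {\em J. Math. Phys.}, 6:1155--1156, 1965.

\bibitem{Tough}
O.~Tough.
\newblock $L^\infty$-convergence to a quasi-stationary distribution, 2022.
\newblock Preprint: arXiv:2210.13581.

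\end{thebibliography}

\end{document}
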